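\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\ra}{\rightarrow}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ord}{\mathrm{ord}}

\title{Selmer spaces of hyperelliptic Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

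\begin{document}

\maketitle

\section{Introduction}

Let $g\ge 2$ and $d\ge 1$ be integers and put $m=2g+1$. Consider the hyperelliptic curves of genus $g$ and height $d$ over $K=\bC(t)$,
\begin{equation} \label{eqn:curve}
C_a:\ y^2=x^m+a_2x^{m-2}+\cdots+a_m, \qquad a_i\in H^0(\bP^1,\cO(2id)).
\end{equation}
Write $J_a$ for the Jacobian and
$$\Sel_n(J_a)=\ker\Big(H^1(K,J_a[n])\ra \prod_{p\in \bP^1}H^1(K_p,J_a)\Big)$$
for its $n$-Selmer group. Let $\cM_{g,d,n}$ be the moduli space of pairs $(C_a,v)$, where $a$ is general and $v\in \Sel_n(J_a)$ has order exactly $n$, up to isomorphism and automorphisms of $\bP^1$. It is a finite cover of the unirational variety $\cM_{g,d,1}$.

For a few values of $n$, Selmer elements are described by orbits in a linear representation. This is the basis of the work of Bhargava and Shankar on elliptic curves, beginning with \cite{BS}. In higher genus, Bhargava and Gross \cite{BG} treat $n=2$, and Romano and Thorne \cite{RT} treat $g=2$, $n=3$. If the general member of a component of $\cM_{g,d,n}$ can be written down from freely chosen polynomials, then this component is unirational. Can this happen for arbitrarily large $n$? What is the Kodaira dimension of $\cM_{g,d,n}$?

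We show that for each $g$ and $d$, and all but finitely many $n$, {\em every component of $\cM_{g,d,n}$ is of general type}. Moreover, the least genus of a family of curves covering a component tends to infinity with $n$; see Theorem~\ref{theo:main}. Our bound on $n$ depends on the height and is not explicit. In particular, we do not decide what happens when $n$ is fixed and $d$ grows.

Selmer spaces of elliptic curves were studied by de Jong \cite{dJ} and Landesman \cite{La}, with a view to point counts. The principle that high level forces general type goes back to Tai and Mumford \cite{Mu} for locally symmetric varieties; see \cite{Ma} for orthogonal modular varieties and \cite{BT} for Hilbert modular varieties with a torsion point. The closest earlier result is due to Brunebarbe \cite{Br}, who treats {\em full} level structures on an arbitrary variation of Hodge structure. Those covers are Galois, and highly ramified along every divisor with infinite monodromy. A Selmer element is a single vector modulo $n$. The resulting cover is not Galois, and it can be unramified on some of the sheets over such a divisor.

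The main step is a criterion, Theorem~\ref{theo:criterion}, which applies to any cover on which finitely many prescribed monodromy transformations have few fixed points. Hodge theory supplies a pluricanonical form whose poles are confined to the exceptional sheets. We remove these poles by a dimension count in the manner of Tai \cite{Tai}. Sections~\ref{S:lattice} and \ref{S:periods} verify the hypotheses for Selmer groups.

\section{Hodge-theoretic background}
\label{S:background}

We work over $\bC$. All variations of Hodge structure are integral and polarized. Let $X$ be a smooth projective variety, $D=\sum D_i$ a simple normal crossings divisor, and suppose $X\setminus D$ carries a variation of Hodge structure. Our source of positivity is:

\begin{theo} \cite{Zuo}, \cite{BC} \label{theo:zuo}
If the period map is an immersion at some point then $K_X+D$ is big.
\end{theo}

We also use the following standard facts.
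\begin{enumerate}
\item[(a)] The local monodromies $\gamma_i$ around the $D_i$ are quasi-unipotent. The variation extends over the complement of those $D_i$ for which $\gamma_i\neq 1$ \cite[\S 4]{Sch}.
\item[(b)] Suppose $D_1,\ldots,D_s$ pass through a common point, $s\ge 1$, and $\gamma_1,\ldots,\gamma_s$ have infinite order. Then $\prod \gamma_i^{n_i}$ has infinite order whenever all $n_i>0$. Indeed, the logarithms of the unipotent parts span an open cone on which the monodromy weight filtration is constant \cite[Thm.~3.3]{CK}, so this cone does not contain zero.
\item[(c)] The monodromy invariants form a constant subvariation \cite[\S 7]{Sch}. At a very general point, the Mumford--Tate group contains the identity component of the Zariski closure of the monodromy group \cite[Prop.~7.5]{De72}.
\end{enumerate}

Monodromy groups will be computed with a lemma of Deligne:

\begin{lemm} \cite[\S 4.4]{De80} \label{lemm:deligne}
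Let $V$ be a finite-dimensional complex vector space with a non-degenerate symmetric form, and let $\Sigma$ be a spanning set of vectors of square $-2$. Assume that $\Sigma$ is a single orbit under the group generated by the reflections in its elements. Then this group is either finite or Zariski dense in $\mathrm{O}(V)$.
\end{lemm}

\section{Covers with few fixed points}
\label{S:criterion}

Let $W$ be a smooth connected quasi-projective variety of dimension $w\ge 1$, carrying a variation of Hodge structure whose period map is an immersion at some point. Let $\Gamma$ be its monodromy group. A finite transitive $\Gamma$-set $O$ determines a connected \'etale cover $W_O\ra W$ of degree $|O|$.

Fix a smooth projective compactification $X$ of $W$, with simple normal crossings boundary $D=\sum D_i$, and a very ample line bundle $H$ on $X$.

\begin{theo} \label{theo:criterion}
There exist a finite set $\Phi\subset \Gamma\setminus\{1\}$, a real number $\eta>0$, and an integer $k>0$ with the following property. Suppose that each element of $\Phi$ fixes at most $\eta|O|$ points of $O$. Let $\pi:\widetilde{Y}\ra X$ be a smooth projective model of $W_O$. Then
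$$kK_{\widetilde Y}-\pi^*H$$
is big. In particular, $W_O$ is of general type.
\end{theo}

The hypothesis is a finite form of Farber's condition in the approximation theory of $L^2$-invariants \cite{Fa}.

We fix some notation. A divisorial valuation $\nu$ of $\bC(X)$ is given by a prime divisor on a smooth model over $X$. Write $\gamma_\nu\in\Gamma$ for the monodromy around this divisor, defined up to conjugacy, and $e(\nu)\in\{1,2,\ldots,\infty\}$ for its order. For a rational section $\omega$ of $\omega_X^{k}\otimes H^j$, the order $\ord_\nu(\omega)$ is computed on the same model, regarding $\omega$ as a $k$-canonical form with values in the pullback of $H^j$.

Let $\mu$ be a divisorial valuation of $\bC(W_O)$. It restricts to $r\nu$, where $\nu$ is divisorial and $r$ is the length of a cycle of $\gamma_\nu$ on $O$. The Hurwitz formula reads
\begin{equation} \label{eqn:hurwitz}
\ord_\mu(\pi^*\omega)+k=r\big(\ord_\nu(\omega)+k\big).
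\end{equation}

\begin{lemm} \label{lemm:form}
For some $k>0$ there is a nonzero rational section $\omega$ of $\omega_X^k\otimes H^{-2}$ such that
$$\ord_\nu(\omega)+k\ \ge\ \frac{k}{e(\nu)}+\nu(D)$$
for every divisorial valuation $\nu$.
\end{lemm}

\begin{proof}
Choose a torsion-free normal subgroup $\Gamma'\subset\Gamma$ of finite index $\iota$. Let $X'$ be a smooth projective compactification of the corresponding Galois cover of $W$, with simple normal crossings boundary and a morphism $q:X'\ra X$. Let $D'$ be the union of the boundary components with nontrivial monodromy. These monodromies have infinite order. By (a) and Theorem~\ref{theo:zuo}, $K_{X'}+D'$ is big. Hence there is a nonzero section
$$\omega'\in H^0\big(X',\,k'(K_{X'}+D')-q^*(2H+D)\big)$$
for some $k'>0$. We view it as a rational section of $\omega_{X'}^{k'}\otimes q^*H^{-2}$.

Let $\nu'$ be a divisorial valuation of $\bC(X')$ restricting to $r\nu$, and let $\alpha\ge 0$ be its log discrepancy with respect to $(X',D')$. Then
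$$\ord_{\nu'}(\omega')+k'\ge k'\alpha+r\nu(D).$$
Suppose $e(\nu)$ is finite. Since $\Gamma'$ is torsion-free and normal, we have $r=e(\nu)$, and the monodromy around $\nu'$ is trivial. By (b), the center of $\nu'$ is not contained in $D'$, so $\alpha\ge 1$. Thus in all cases
$$\ord_{\nu'}(\omega')+k'\ge r\Big(\frac{k'}{e(\nu)}+\nu(D)\Big).$$

The Galois group permutes the valuations over $\nu$, so each conjugate of $\omega'$ satisfies the same inequalities. The product of the conjugates descends to a rational section of $\omega_X^k\otimes H^{-2\iota}$, with $k=\iota k'$. By (\ref{eqn:hurwitz}) it satisfies the required bound. Multiplying by a nonzero section of $H^{2\iota-2}$ gives $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:criterion}]
Take $k$ and $\omega$ from Lemma~\ref{lemm:form}. By a {\em stratum} we mean a connected component $S$ of $\bigcap_{i\in I}D_i$, where $I\neq\emptyset$. The local monodromies $\gamma_{S,i}$, $i\in I$, along $S$ commute, and we fix representatives for them in $\Gamma$. Put
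$$\Phi_S=\Big\{\prod_{i\in I}\gamma_{S,i}^{n_i}\ :\ n_i\ge 0,\ \sum n_i<k\Big\}\setminus\{1\},
\qquad \Phi=\bigcup_S\Phi_S.$$
Different representatives give conjugate elements, with the same numbers of fixed points. The constant $\eta$ will be chosen at the end.

Let $Y$ be the normalization of $X$ in $W_O$. We write $\pi$ also for the finite morphism $Y\ra X$. Since the branch locus has normal crossings, $Y$ has quotient singularities. Hence $\pi$ is flat and $\cF=\pi_*\cO_Y$ is locally free of rank $|O|$.

\medskip

We first locate the poles of $\pi^*\omega$. Let $S$ be a stratum, $p\in S$, and $B$ a small polydisc around $p$. The points of $Y$ over $p$ correspond to the orbits of $\pi_1(B\setminus D)$ on $O$. This group is abelian and its image contains $\Phi_S$. So an element of $\Phi_S$ that fixes one point of an orbit fixes all of them. Let $Z_S\subset\pi^{-1}(S)$ be the set of points whose orbit is fixed pointwise by some element of $\Phi_S$.

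As $p$ moves to a nearby point of $S$, the orbits can only break into smaller ones, and the set $\Phi_S$ is unchanged. Thus $Z_S$ is a union of connected components of $\pi^{-1}(S)$. It determines a direct summand $\cF_S$ of $\cF|_S$. The rank $\rho_S$ of $\cF_S$ is the number of points of $O$ fixed by some element of $\Phi_S$, so
\begin{equation} \label{eqn:rank}
\rho_S\le \eta\,|\Phi|\,|O|.
\end{equation}

Let $\mu$ be a divisorial valuation of $\bC(Y)$ restricting to $r\nu$. Lemma~\ref{lemm:form} and (\ref{eqn:hurwitz}) give
\begin{equation} \label{eqn:pole}
\ord_\mu(\pi^*\omega)\ \ge\ k\Big(\frac{r}{e(\nu)}-1\Big)+r\nu(D)\ \ge\ -k.
\end{equation}
We claim that if $\ord_\mu(\pi^*\omega)<0$ then the center of $\mu$ on $Y$ lies in some $Z_S$. Indeed, (\ref{eqn:pole}) then forces
$$r<e(\nu) \quad\text{and}\quad r\nu(D)<k.$$
In particular $e(\nu)>1$, so the center of $\nu$ lies in $D$. Let $S$ be the smallest stratum containing it. A small loop around the divisor of $\mu$ maps to a loop near a point of $S$, with monodromy
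$$\gamma_\nu^r=\prod_i\gamma_{S,i}^{\,r\nu(D_i)}.$$
The two inequalities show that this element belongs to $\Phi_S$. It fixes the sheet on which the loop starts, which proves the claim.

\medskip

Next we count the conditions imposed by vanishing along $Z_S$. For $l>0$, let $Z_S(l)$ be the part supported on $Z_S$ of the subscheme of $Y$ defined by $\cI_S^{kl}\cO_Y$. By flatness, $\pi_*\cO_{Z_S(l)}$ has a filtration with graded pieces
$$\cF_S\otimes\Sym^jN_{S/X}^{\vee},\qquad 0\le j<kl.$$

We need a bound on $\cF_S$ that is independent of $O$. Put $P=\omega_X\otimes H^{w+1}$. Duality for $\pi$ gives
$$\cF^\vee\otimes P=\pi_*\omega_Y\otimes H^{w+1}.$$
As $Y$ has rational singularities, $H^i(Y,\omega_Y\otimes\pi^*H^j)=0$ for $i,j>0$. Therefore $\cF^\vee\otimes P$ is Castelnuovo--Mumford $0$-regular, hence globally generated. So is its quotient $\cF_S^\vee\otimes P$. Choosing $\rho_S$ sections that generate at one point of $S$ and dualizing, we obtain an injection
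$$\cF_S\hookrightarrow (P|_S)^{\oplus\rho_S}.$$
It follows that
$$h^0(Z_S(l),\pi^*H^l)\ \le\ \rho_S\sum_{j<kl}h^0\big(S,P\otimes H^l\otimes\Sym^jN_{S/X}^\vee\big).$$
Embed $N_{S/X}^\vee$ in a direct sum of $w-\dim S$ copies of a power of $H|_S$. We see that each of the $kl$ terms in the sum is $O(l^{w-1})$. Together with (\ref{eqn:rank}), this yields a constant $c$, depending only on $X$, $D$, $H$, $k$ and $|\Phi|$, such that
$$\sum_S h^0(Z_S(l),\pi^*H^l)\le c\,\eta\,|O|\,l^w.$$

On the other hand,
$$h^0(Y,\pi^*H^l)=|O|\,\frac{\deg_H X}{w!}\,l^w+O(l^{w-1}).$$
Fix $\eta>0$ with $c\eta<1/w!$. Let $V_l\subset H^0(Y,\pi^*H^l)$ be the space of sections vanishing on every $Z_S(l)$. Its dimension is then at least a positive multiple of $l^w$ for large $l$.

Let $s\in V_l$. If $\pi^*\omega$ has a pole along $\mu$, then $\mu$ is centered in some $Z_S$, so $\mu(s)\ge kl$. By (\ref{eqn:pole}), $s\cdot\pi^*\omega^l$ has no pole along any divisorial valuation. We obtain injections
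$$V_l\hookrightarrow H^0\big(\widetilde Y,\,l(kK_{\widetilde Y}-\pi^*H)\big),$$
and the theorem follows.
\end{proof}

For vectors modulo $n$, the fixed point condition has an elementary proof. It requires no description of the orbits.

\begin{prop} \label{prop:fixed}
Let $\Lambda$ be a free abelian group of finite rank and $\widetilde\Gamma\subset\GL(\Lambda)$ a subgroup. Assume that the identity component of its Zariski closure acts irreducibly on $\Lambda_\bC$. Let $\phi\in\GL(\Lambda)\setminus\{\pm1\}$ and $\eta>0$. Then for all sufficiently large $n$, and every $\widetilde\Gamma$-orbit $\widetilde O$ of elements of order $n$ in $\Lambda/n\Lambda$, we have
$$\#\{v\in\widetilde O:\phi v=\pm v\}\le\eta\,|\widetilde O|.$$
\end{prop}

\begin{proof}
Each of the matrices $\phi-1$ and $\phi+1$ has a nonzero row. So it suffices to fix a nonzero $\ell\in\Lambda^\vee$ and show that the proportion of $v\in\widetilde O$ with $\ell(v)=0$ is at most $\eta/2$.

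Let $\rho$ be the rank of $\Lambda$, and fix an integer $s\ge\max(\rho,2\rho/\eta)$. There exist $\gamma_1,\ldots,\gamma_s\in\widetilde\Gamma$ such that any $\rho$ of the forms $\ell\circ\gamma_i$ are linearly independent. Indeed, choosing them one at a time, we need $\ell\circ\gamma$ to avoid finitely many proper subspaces. By irreducibility, each subspace excludes a proper closed subset of the identity component, and the elements of $\widetilde\Gamma$ in that component are Zariski dense in it.

Let $n$ exceed the absolute values of the determinants of all $\rho$-tuples of these forms. A vector killed by $\rho$ of the forms is killed by the corresponding determinant, so it does not have order $n$. Thus each $v\in\widetilde O$ satisfies fewer than $\rho$ of the $s$ equations $\ell(\gamma_iv)=0$. All these equations have the same number of solutions in $\widetilde O$ as $\ell(v)=0$. That number is therefore at most $\rho|\widetilde O|/s$.
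\end{proof}

\section{The Selmer lattice}
\label{S:lattice}

Let
$$\bA=\bigoplus_{i=2}^m H^0(\bP^1,\cO(2id))$$
be the space of coefficients in (\ref{eqn:curve}). The right-hand side of that equation defines a curve $T_a$ on the Hirzebruch surface ${\mathbb F}_{2d}$, disjoint from the negative section. Let $S_a\ra\bP^1$ be the double cover of ${\mathbb F}_{2d}$ branched along $T_a$ and the negative section. It has generic fiber $C_a$, a distinguished section, and integral fibers.

Let $U'\subset\bA$ be the open set where $S_a$ is smooth. Let $U\subset U'$ be the open set where the discriminant, a binary form of degree
$$b=2dm(m-1),$$
has simple zeros. It is nonempty by Bertini's theorem. For $a\in U$, the singular fibers of $S_a$ are $b$ irreducible curves with one node each.

\begin{prop} \label{prop:lattice}
There is a local system $\Lambda$ of free abelian groups of rank $b-4g$ on $U$, such that
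$$\Sel_n(J_a)=\Lambda_a/n\Lambda_a$$
for all $n$. Moreover, $\Lambda_a\otimes\bQ$ is the orthogonal complement of the section and a fiber in $H^2(S_a,\bQ)$.
\end{prop}

\begin{proof}
Since $S_a$ is smooth with integral fibers, the N\'eron model of $J_a$ has connected fibers. By Hensel's lemma, each $J_a(K_p)$ is divisible. The Kummer sequence then shows that $\Sel_n(J_a)$ consists of the classes that vanish in every $H^1(K_p,J_a[n])$.

Let $L$ be the first integral homology group of a smooth fiber. Choose loops $\tau_1,\ldots,\tau_b$ around the critical values, with product $1$. The loop $\tau_j$ acts on $L$ by the transvection
$$T_j(z)=z+\langle z,\delta_j\rangle\delta_j,$$
for a suitable sign convention on the intersection form. The vanishing cycle $\delta_j$ is nonseparating, hence primitive. So a cocycle with values in $L/nL$ is locally trivial if and only if it sends each $\tau_j$ into $(\bZ/n\bZ)\delta_j$. Thus $\Sel_n(J_a)$ is the middle cohomology of the reduction modulo $n$ of the complex
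\begin{equation} \label{eqn:complex}
0\ra L\ra\bZ^b\ra L\ra 0,
\end{equation}
whose maps are
$$z\mapsto(\langle z,\delta_j\rangle)_j,\qquad (c_j)\mapsto\sum_j c_j\,T_1\cdots T_{j-1}\delta_j.$$

We claim that the $\delta_j$ generate $L$. As $U$ is connected, we may check this for a small perturbation of $y^2=x^m+a_m(t)$, where $a_m$ has simple zeros. Before perturbing, the preimage of a small disc around a zero of $a_m$ is smooth and retracts onto the projective curve $y^2=x^m$, which is homeomorphic to a sphere. So its first homology vanishes, and this remains true after perturbing. But this homology group is the quotient of $L$ by the vanishing cycles in the disc.

Now $T_1\cdots T_{j-1}\delta_j$ is congruent to $\delta_j$ modulo $\delta_1,\ldots,\delta_{j-1}$. Hence the second map of (\ref{eqn:complex}) is surjective. The first is a split injection, because the form on $L$ is unimodular. Therefore the middle cohomology $\Lambda_a$ is free of rank $b-4g$, and its formation commutes with reduction modulo $n$.

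Intrinsically, $\Lambda_a$ is the parabolic cohomology of the punctured line with coefficients in $L$, so these groups form a local system. The last assertion follows from the Leray spectral sequence and the irreducibility of the fibers.
\end{proof}

The group $G=\SL_2\times\bG_m$ acts on $\bA$ and on the family of surfaces. The first factor acts through $\bP^1$, and $\lambda\in\bG_m$ acts by
$$(x,y,a_i)\mapsto(\lambda^2x,\lambda^my,\lambda^{2i}a_i).$$
The subgroup $G_0=\{\pm1\}\times\{\pm1\}$ acts trivially on $\bA$. Its image in the automorphism group of $S_a$ is generated by the hyperelliptic involution, which acts on $\Lambda_a$ by $-1$.

A general $a$ has stabilizer $G_0$. To see this, it is enough to check that each $(\sigma,\lambda)\notin G_0$ has a fixed subspace of codimension greater than $\dim G=4$. If $\sigma=\pm1$, then $\lambda^4\ne1$ or $\lambda^6\ne1$, and the codimension is at least $4d+1$. Otherwise the eigenspaces of $\sigma$ on $H^0(\cO(2id))$ have codimension at least $id$, for a total of at least $14d$.

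We may thus choose a dense invariant open subset $U^\circ\subset U$ that is a $G/G_0$-torsor over a smooth quasi-projective variety $W$, with
$$\dim W=\dim\bA-4.$$
Let $\widetilde\Gamma\subset\GL(\Lambda_a)$ be generated by the monodromy of $\Lambda$ and by $-1$. The variation of Hodge structure $\End(\Lambda)$ descends to $W$, with monodromy group $\Gamma=\widetilde\Gamma/\{\pm1\}$. By Proposition~\ref{prop:lattice}, $\cM_{g,d,n}$ is birationally the cover of $W$ attached to the $\Gamma$-set
\begin{equation} \label{eqn:set}
\{v\in\Lambda_a/n\Lambda_a\text{ of order }n\}/\{\pm1\}.
\end{equation}

\section{Periods and monodromy}
\label{S:periods}

The variation $\Lambda_\bQ$ extends to $U'$, and $\pi_1(U^\circ)\ra\pi_1(U')$ is surjective. So we are free to compute with any smooth member of the family. Put $N=2dm$.

\begin{prop} \label{prop:torelli}
We have $h^{2,0}(S_a)>0$, and the period map of $\End(\Lambda)$ is an immersion at a general point of $W$.
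\end{prop}

\begin{proof}
Let $t,u$ be homogeneous coordinates on $\bP^1$. Contracting the section of $S_a$ gives a quasi-smooth hypersurface of degree $N$ in $\bP(1,1,2d,md)$, with primitive cohomology $\Lambda_a\otimes\bQ$. Consider
$$y^2=x^m+t^N+u^N,$$
whose Jacobian ring is
$$R=\bC[t,u,x]/(t^{N-1},u^{N-1},x^{m-1}).$$
Put $\kappa=(m-2)d-2>0$. The residue description of the Hodge structure \cite{St,Tu} gives $H^{2,0}=R_\kappa\neq 0$ and $H^{1,1}_{\mathrm{prim}}=R_{\kappa+N}$. Up to a nonzero scalar, the differential of the period map is the composition
$$\bA\ra R_N\ra\Hom(R_\kappa,R_{\kappa+N}).$$
The first arrow is surjective. Its kernel is spanned by
$$t^N,\quad t^{N-1}u,\quad tu^{N-1},\quad u^N.$$

The kernel of the second arrow is spanned by monomials. Let $x^it^pu^q$ be a nonzero monomial in $R_N$. Then $p,q\le N-2$, and
$$(N-2-p)+(N-2-q)\ge N-4\ge\kappa.$$
Hence its product with some monomial of degree $\kappa$ in $t,u$ is nonzero, so the second arrow is injective.

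The period map of $\Lambda$ therefore has rank $\dim\bA-4$ at this point. It is constant on $G$-orbits, so this is also its generic rank. Passing to $\End(\Lambda)$ does not change the rank, as a nonzero nilpotent endomorphism is not central.
\end{proof}

\begin{prop} \label{prop:monodromy}
The group $\widetilde\Gamma$ is Zariski dense in the orthogonal group of $\Lambda_a\otimes\bC$.
\end{prop}

\begin{proof}
Our family contains the surfaces with affine equations
$$y^2=x^m+t^N+\alpha x+\beta t+\epsilon.$$
For general fixed $\alpha,\beta$ and varying $\epsilon$, these are the fibers of a Morsification of the quasi-homogeneous singularity $y^2=x^m+t^N$. The vanishing cycles span the second homology of a smooth affine fiber. They have square $-2$ and form a single orbit under the group generated by their reflections, all of which are monodromy transformations \cite[Ch.~2--3]{AGV}.

The affine surface is the complement in $S_a$ of the section and the fiber at infinity. So its rational second homology maps onto $\Lambda_a\otimes\bQ$, and Lemma~\ref{lemm:deligne} applies to the images of the vanishing cycles.

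It remains to exclude that the reflection group is finite. It acts irreducibly on $\Lambda_a\otimes\bR$: an invariant subspace either contains a vanishing cycle, and hence all of them, or is orthogonal to all of them. If the group were finite, the intersection form would be proportional to an invariant positive definite form. This is impossible, since there are vectors of square $-2$ and $h^{2,0}>0$.
\end{proof}

\section{Kodaira dimension and covering curves}
\label{S:main}

The {\em covering genus} of a variety is the least geometric genus of a general member of a family of irreducible curves dominating it.

\begin{theo} \label{theo:main}
Fix $g\ge 2$ and $d\ge 1$.
\begin{itemize}
\item For all but finitely many $n$, every irreducible component of $\cM_{g,d,n}$ is of general type.
\item For each $h$, there are only finitely many $n$ such that some component of $\cM_{g,d,n}$ has covering genus at most $h$.
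\end{itemize}
\end{theo}

\begin{proof}
By Proposition~\ref{prop:torelli}, Theorem~\ref{theo:criterion} applies to the variation $\End(\Lambda)$ on $W$. Let $X$, $H$, $\Phi$, $\eta$ and $k$ be as in that theorem. The components of $\cM_{g,d,n}$ are the covers $W_O$, where $O$ runs through the $\Gamma$-orbits in (\ref{eqn:set}).

By Proposition~\ref{prop:monodromy}, the identity component of the Zariski closure of $\widetilde\Gamma$ is a special orthogonal group in $b-4g\ge 3$ variables, which acts irreducibly. Apply Proposition~\ref{prop:fixed} to a lift of each element of $\Phi$. For large $n$, each element of $\Phi$ fixes at most $\eta|O|$ points of every orbit $O$. This proves the first assertion.

\medskip

Suppose that for infinitely many $n$ some component, with smooth model $\pi:\widetilde Y\ra X$, is covered by curves of geometric genus at most $h$. Let $B$ be the normalization of a general member of the covering family. Its normal sheaf is generically generated by global sections, so $K_{\widetilde Y}\cdot B\le 2h-2$. For large $n$ the class $kK_{\widetilde Y}-\pi^*H$ is big, whence
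$$\pi^*H\cdot B\le k(2h-2).$$
This bounds both the degree of the curve $\pi(B)\subset X$ and the degree of $B\ra\pi(B)$, independently of $n$.

The irreducible curves of bounded degree in $X$ that meet $W$ form finitely many families. After stratifying, we may assume that in each family the normalizations of their intersections with $W$ have conjugate monodromy groups in $\Gamma$. We discard the families that do not dominate $X$. These monodromy groups are finitely generated, so their preimages in $\widetilde\Gamma$ have finitely many subgroups of bounded index. Consequently we can find
\begin{itemize}
\item a curve $B_0$ through a very general point of $W$, and
\item a subgroup $\Gamma_0$ of finite index in the preimage in $\widetilde\Gamma$ of its monodromy group,
\end{itemize}
such that $\Gamma_0$ fixes an element of order $n$ in $\Lambda_a/n\Lambda_a$ for infinitely many $n$.

Let $\gamma_1,\ldots,\gamma_s$ generate $\Gamma_0$, and consider
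$$\Lambda_a\ra\Lambda_a^{\oplus s},\qquad v\mapsto(\gamma_iv-v)_i.$$
If this map were injective, its kernels modulo $n$ would have bounded exponent. So $\Gamma_0$ has a nonzero invariant vector in $\Lambda_a$.

After shrinking $B_0$ and passing to a finite cover, we may lift it to $U^\circ$ and assume that the monodromy of $\Lambda$ along it lies in $\Gamma_0$. By (c), the monodromy invariants form a nonzero constant subvariation of $\Lambda_\bQ|_{B_0}$. By (c) and Proposition~\ref{prop:monodromy}, the Hodge structure $\Lambda_a\otimes\bQ$ is simple at a very general point. Therefore the whole variation is constant along $B_0$. This contradicts Proposition~\ref{prop:torelli}.
\end{proof}

\begin{rema}
The dependence on the height enters through $X$, through the integer $k$ of Lemma~\ref{lemm:form}, and through the rank of $\Lambda$. A bound on $n$ independent of $d$ would need a finer count than the one in Section~\ref{S:criterion}, where the conditions coming from different strata are simply added.
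\end{rema}

\end{document}
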